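# A dichotomy theorem for each $\ell^p$ equivalence relation

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every $1\le p<\infty$ we construct a Borel equivalence relation $\mathbf V_p$ with the following property. If $E$ is Borel reducible to some $\ell^q$, or more generally to an $\ell^q$-like equivalence relation, then exactly one of $\ell^p\le_B E$ and $E\le_B\mathbf V_p$ holds. The second alternative means that the sum defining $E$ is, on countably many pieces and after a harmless perturbation, a power $r<p$ of a pseudometric. For $p=1$ it is equivalent to essential countability, so Hjorth's dichotomy for $\ell^1$ is the case $p=q=1$. The structure theorem behind this also applies to Borel sets of irreducible representations of separable C\*-algebras.

## 1 Introduction

Let $1\le q<\infty$, let $(X_n,d_n)$ $(n<\omega)$ be separable complete metric spaces, and consider the equivalence relation on $\prod_n X_n$ given by
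$$(x_n)\sim(y_n)\iff\sum_{n<\omega}d_n(x_n,y_n)^q<\infty. \tag{1}$$
Following Ding [D2], we call such a relation *$\ell^q$-like*. For $X_n=\mathbb R$ it is denoted by $\ell^q$. Mátrai's equivalence relations $\mathbf E_f$, defined by $\sum_n f(|x_n-y_n|)<\infty$, are of this kind whenever $f$ is continuous (see Section 5.2). Given $1\le p<\infty$ and a relation $E$ which is Borel reducible to an $\ell^q$-like one, we may ask:

- (i) when is $\ell^p$ Borel reducible to $E$?
- (ii) if it is not, what structure does $E$ have?
- (iii) can $\ell^r\le_B E$ hold for every $r<p$ and fail for $r=p$?

This paper answers all three questions.

The subject starts from two theorems. Dougherty and Hjorth [DH] proved that
$$\ell^p\le_B\ell^q\iff p\le q, \tag{2}$$
and Hjorth [H1] proved that every $E\le_B\ell^1$ is either essentially countable or Borel equivalent to $\ell^1$. Later work showed that the order above $\ell^1$ is complicated. Answering a question of Gao [Ga], Mátrai [M] showed that $\ell^p$ is not the greatest lower bound of $\{\ell^q:q>p\}$. Ding and Yin [DY] found continuum many incomparable relations between $\ell^1$ and $\ell^q$, and Yin [Y] embedded $\mathcal P(\omega)/\mathrm{fin}$ between any two of the $\ell^p$. On the positive side, Ding [D1, D2] obtained a trichotomy involving $\ell^1$, and reducibility criteria, for relations living on full products. We know of no earlier analogue of Hjorth's theorem for any $p>1$.

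We show that every $\ell^p$ has such a dichotomy. We construct a Borel equivalence relation $\mathbf V_p$, independent of $q$, such that for every $E$ as above
$$\text{exactly one of }\ \ell^p\le_B E\ \text{ and }\ E\le_B\mathbf V_p\ \text{ holds} \tag{3}$$
(Theorem 14). The substance of (3) is Theorem 4, which identifies the obstruction. Measured by the sum in (1), $m$ steps of size $t$ along a straight line in $\ell^p$ cover the distance $m^pt$. Call a set *$p$-short* if, for some $m$, $t$ and $r<p$, no $m$ steps of size less than $t$ inside it cover more than $m^rt$. Then $\ell^p\not\le_B E$ if and only if the domain of $E$ is a countable union of Borel $p$-short sets. This has three consequences.

- The exponent of $E$ can be lowered below $p$, piece by piece, unless $\ell^p\le_B E$. This is an analogue for Borel reducibility of the theorems of Krivine [Kr] and of Maurey and Pisier [MP].
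- Either $E$ is essentially countable or $\ell^1\le_B E$, whatever $q$ is.
- For $p>1$, the situation in (iii) occurs only if $E$ splits into countably many invariant Borel pieces, each omitting some $\ell^r$ with $r<p$. So the scale $(\ell^p)$ is continuous from below in this sense, although by Mátrai's theorem it is not continuous from above.

In Section 2 we isolate the additivity property that we need, state Theorem 4, and show how to embed products of finite patterns into $E$. Sections 3 and 4 prove the two directions of Theorem 4. Section 5 derives (3), determines the continuous $f$ for which $\ell^p\le_B\mathbf E_f$, and treats products and irreducible representations.

Some hypothesis on $E$ is unavoidable. By Clemens, Lecomte and Miller [CLM], no Borel relation in place of $\mathbf V_p$ makes (3) true for all Borel equivalence relations. We do not know whether $\mathbf V_p$ can be chosen to be a countable disjoint sum of $\ell^q$-like relations.

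We follow [K] for descriptive set theory. Given equivalence relations $E$ and $F$, we write $E\le_B F$ if some Borel map $\vartheta$ satisfies $xEy\Leftrightarrow\vartheta(x)F\vartheta(y)$. A relation is *essentially countable* if it is Borel reducible to a Borel equivalence relation with countable classes. Eventual equality on $2^\omega$ is denoted by $E_0$. We use freely that $\ell^p$ is Borel equivalent to its restriction to $[0,1]^\omega$ [M, Lemma 3]. We write $A\lesssim B$ if $A\le CB$ for a constant $C$, and $A\approx B$ if also $B\lesssim A$.

## 2 Basic properties

**Definition 1.** Let a Polish group $G$ act continuously on a Polish space $M$. Let $\rho\colon M^2\to[0,\infty]$ be symmetric, $G$-invariant and zero on the diagonal, and put $\kappa=e^{-\rho}$. We call $\rho$ a *gauge* if the following hold.

- $(G_1)$ $\rho$ is lower semicontinuous, and $\rho(x,y)<\infty$ only if $x$ and $y$ lie in the same orbit.
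- $(G_2)$ $\min\{\rho,1\}\approx d^q$ for some $q\ge1$ and some pseudometric $d$ on $M$.
- $(G_3)$ $\sup_{x,y}|\kappa(gx,y)-\kappa(x,y)|\to0$ as $g\to1$.
- $(G_4)$ For all $x\in M$, $g\in G$ and $\varepsilon>0$, there is a neighborhood $U$ of $x$ such that
$$|\kappa(gy,z)-\kappa(gx,x)\kappa(y,z)|\le\varepsilon\qquad(y,z\in U).$$

A *gauged space* is a standard Borel space $X$ together with a Borel map $\theta\colon X\to M$. The pullbacks of $\rho,\kappa,d$ to $X$ are denoted by the same letters, and $E$ denotes the pullback of the orbit equivalence relation.

Fix a countable dense subgroup $\Gamma\le G$. By $(G_1)$ and $(G_3)$,
$$\sup_{g\in\Gamma}\kappa(gx,y)=\begin{cases}1&\text{if }y\in Gx,\\0&\text{otherwise.}\end{cases} \tag{4}$$
In particular $E$ is Borel.

**Proposition 2.** *Let $B$ be a separable Banach space and $q\ge1$. For $x\in B^\omega$ put $\|x\|=(\sum_n\|x_n\|^q)^{1/q}\in[0,\infty]$. Then $\|x-y\|^q$ is a gauge for the translation action of $\ell^q(B)$ on $B^\omega$.*

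*Every relation which is Borel reducible to an $\ell^q$-like one is the relation of a gauged space of this kind, with $B=C[0,1]$ and an integer exponent.*

**Proof.** Conditions $(G_1)$ and $(G_2)$ are clear, and $(G_3)$ holds because $t\mapsto e^{-t^q}$ is uniformly continuous on $[0,\infty)$.

For $(G_4)$, let $\eta>0$. Choose $N$ with $\|g|_{\omega\setminus N}\|<\eta$ and put $U=\{y:\|(y-x)|_N\|<\eta\}$. For $y,z\in U$, both $\|g+y-z\|$ and $(\|g\|^q+\|y-z\|^q)^{1/q}$ are within $3\eta$ of
$$\big(\|g|_N\|^q+\|(y-z)|_{\omega\setminus N}\|^q\big)^{1/q},$$
or else all three are infinite. Uniform continuity now gives $(G_4)$.

For the last statement take an integer $q'\ge q$. The metrics $d_n^{q/q'}$ define the relation (1) with exponent $q'$, and every separable metric space embeds isometrically into $C[0,1]$. ∎

**Definition 3.** Let $m\ge2$ be an integer and let $r,t>0$. A subset $A$ of a gauged space is *$(m,r,t)$-short* if for all $x_0,\dots,x_m\in A$,
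$$\rho(x_{i-1},x_i)<t\ \ (1\le i\le m)\ \Longrightarrow\ \rho(x_0,x_m)\le m^rt.$$
It is *$p$-short* if it is $(m,r,t)$-short for some $m$, $t$ and $r<p$.

We call $(x_0,\dots,x_m)$ a *chain*, the numbers $\rho(x_{i-1},x_i)$ its *steps*, and $\rho(x_0,x_m)$ its *span*. The following theorem is our main result.

**Theorem 4.** *Let $X$ be a gauged space and let $1\le p<\infty$. The following are equivalent.*

- *(a) $\ell^p\not\le_B E$.*
- *(b) $X$ is a countable union of Borel $p$-short sets.*
- *(c) There are a separable Borel pseudometric $\delta$ on $X$, a countable Borel partition $(X_k)$ of $X$, exponents $r_k\in(0,p)$ and pseudometrics $D_k$ on $X_k$ such that, with constants depending on $k$,*
$$\min\{\rho+\delta,1\}\approx D_k^{\,r_k}\quad\text{on }X_k.$$
- *(d) If $p=1$: $E$ is essentially countable. If $p>1$: $X$ is a countable union of $E$-invariant Borel sets $Y_k$ such that $\ell^{r_k}\not\le_B E|_{Y_k}$ for some $r_k\in[1,p)$.*

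In the setting of (1), passing from $\rho$ to $\rho+\delta$ adds one term to the sum, so it does not change $E$. The proof of Theorem 4 is completed in Section 4. The rest of this section develops the tools used in both directions.

Let $Z$ be finite and $H\subseteq X^Z$. A set $A$ is *$H$-free* if $A^Z\cap H=\emptyset$. If $H$ is analytic, then every analytic $H$-free set is contained in a Borel $H$-free set, by the First Reflection Theorem [K, 35.10].

**Lemma 5.** *If $A\subseteq M$ is analytic and $p$-short, then $WA\subseteq A^*$ for some open neighborhood $W$ of $1\in G$ and some Borel $p$-short set $A^*\subseteq M$. Moreover, the parameters of any $p$-short set can be chosen rational.*

**Proof.** Let $A$ be $(m,r,t)$-short with $r<p$. Choose rationals $r'\in(r,p)$ and $t'<t$ with $m^{r'}t'>m^rt$. Then $A$ is $(m,r',t')$-short, and by $(G_3)$ so is $WA$ for small $W$. If $A$ is analytic then so is $WA$, and reflection applies. ∎

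**Definition 6.** Let $Z_k$ $(k<\omega)$ be nonempty finite sets, and let $\rho_k\colon Z_k^2\to[0,\infty]$ vanish on the diagonal. A Borel map $\pi\colon\prod_kZ_k\to X$ is an *$\varepsilon$-copy* of $(Z_k,\rho_k)_{k<\omega}$ if for all $a,b$,

- $(C_1)$ $\big|\kappa(\pi(a),\pi(b))-\exp\big(-\sum_k\rho_k(a_k,b_k)\big)\big|\le\varepsilon$;
- $(C_2)$ $\pi(a)\,E\,\pi(b)\iff\sum_k\min\{\rho_k(a_k,b_k),1\}<\infty$.

**Theorem 7.** *Let $X$ be a gauged space. For $k<\omega$, let $Z_k$ be a nonempty finite set and let $H_k\subseteq X^{Z_k}$ be an analytic set of tuples of pairwise equivalent points. Suppose $X$ is not a countable union of Borel sets each of which is $H_k$-free for some $k$.*

*Then for every $\varepsilon>0$ there are $e_k\in H_k$ and an $\varepsilon$-copy $\pi$ of $(Z_k,\rho_k)_{k<\omega}$, where $\rho_k(i,j)=\rho(e_k(i),e_k(j))$. If $X$ is gauged in two ways and the tuples in the $H_k$ are pairwise equivalent in both, then the same $e_k$ and $\pi$ can be used for both.*

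The proof combines Miller's argument [Mi] for the $\mathbb G_0$-dichotomy of [KST] with the modular maps of [DH]. Grebík [Gr] uses a related combination for actions of tsi groups, and explains how it yields Hjorth's theorem.

Fix a Borel surjection $\varphi\colon\omega^\omega\to X$ such that $\theta\circ\varphi$ is continuous. We suppress $\varphi$ and $\theta$ when applying $\kappa$ or elements of $G$ to points of $\omega^\omega$. For a finite set $P$, a *$P$-configuration* is a map $c\colon P\to\omega^\omega$ with pairwise equivalent values.

**Lemma 8.** *Let $P$ be finite, $o\in P$, $F\subseteq G$ finite and $\eta>0$. The set of $P$-configurations is a countable union of analytic sets $C$, each equipped with basic clopen sets $N_u\subseteq\omega^\omega$ $(u\in P)$ of diameter at most $\eta$, such that the following hold for all $u,v\in P$ and $g\in F$.*

1. *For all $c,c',c^*\in C$,*
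$$|\kappa(gc(u),c'(v))-\kappa(gc^*(u),c^*(v))\,\kappa(c(o),c'(o))|\le\eta.$$
2. *For all $c\in C$ we have $c(u)\in N_u$, and $\kappa(gy,z)\le\kappa(gc(u),c(v))+2\eta$ whenever $y\in N_u$ and $z\in N_v$.*
3. *There is $h\in G$ such that $\kappa(hc(u),c(v))\ge1/2$ for all $c\in C$.*

**Proof.** By $(G_3)$, choose an open $W\ni1$ whose elements change $\kappa$ by at most $\eta/6$ when applied to one argument. Given a configuration $c_0$, let $x\in M$ be the image of $c_0(o)$. Choose $g_u\in\Gamma$ with $c_0(u)\in Wg_ux$. Choose a basic open $U\ni x$ satisfying $(G_4)$ with error $\eta/6$ for all the elements $g_v^{-1}gg_u$ $(u,v\in P,\ g\in F)$.

Let $C$ consist of the configurations $c$ with $c(o)\in U$ and $c(u)\in Wg_uc(o)$ for all $u$. This set is analytic and contains $c_0$, and only countably many such sets arise. For $c,c'\in C$, invariance and the choice of $W$ and $U$ give
$$|\kappa(gc(u),c'(v))-\kappa(g_v^{-1}gg_ux,x)\,\kappa(c(o),c'(o))|\le\eta/2.$$
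Comparing this with its special case $c=c'=c^*$ gives 1.

By 1 with $c=c'$, the number $\kappa(gc(u),c(v))$ varies by at most $\eta$ on $C$. Since $\kappa$ is upper semicontinuous, a countable subdivision of $C$ by basic boxes gives 2. By (4), one more countable subdivision gives 3. ∎

**Proof of Theorem 7.** Let $\mathcal I$ be the family of countable unions of Borel sets each of which is $H_k$-free for some $k$. Call a set $C$ of $P$-configurations *small* if there is $B\in\mathcal I$ such that every $c\in C$ takes a value in $\varphi^{-1}(B)$. Otherwise call $C$ *large*. Countable unions of small sets are small. If $|P|=1$, the set of all $P$-configurations is large, because $X\notin\mathcal I$.

Suppose $C$ is large and analytic, and let $o\in P$. We claim that
$$C'=\{c\in(\omega^\omega)^{P\times Z_k}:\ c(\cdot,i)\in C\ \ (i\in Z_k),\ \ (\varphi(c(o,i)))_{i\in Z_k}\in H_k\}$$
is large. If $B$ witnessed that $C'$ is small, then the analytic set
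$$\{\varphi(c(o)):c\in C\text{ takes no value in }\varphi^{-1}(B)\}$$
would be $H_k$-free. It would lie in a Borel $H_k$-free set $B'$, and $B\cup B'$ would witness that $C$ is small. This proves the claim.

Put $P_k=\prod_{n<k}Z_n$, pick $o_k\in P_k$, and let $\eta_k=\varepsilon2^{-k-1}$. Let $\Gamma_k\ni1$ be increasing finite sets with union $\Gamma$. By the claim, we can choose recursively large analytic sets $C_k$ of $P_k$-configurations such that:

- $C_k$ satisfies the conclusions of Lemma 8 for $o_k$, $\Gamma_k$ and $\eta_k$;
- $C_{k+1}\subseteq C_k'$, where $C_k'$ is formed using $o_k$ and $H_k$.

If there are two gauges, we take $\varphi$ suitable for both and apply Lemma 8 to both at each stage.

Pick $c_k\in C_k$ and put $e_k(i)=\varphi(c_{k+1}(o_k,i))$, so that $e_k\in H_k$. For $n\ge k$, fixing the last $n-k$ entries of the argument of $c_n$ produces a member of $C_k$. By 2, the limit $\lim_nc_n(a|_n)$ therefore exists, is continuous in $a$, and lies in the set $N_{a|_k}$ attached to $C_k$ for every $k$. Let $\pi(a)$ be its image under $\varphi$.

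Fix $a,b$ and write $\alpha_k(g)=\kappa(gc_k(a|_k),c_k(b|_k))$. For $g\in\Gamma$, upper semicontinuity and 2 show that $\alpha_k(g)\to\kappa(g\pi(a),\pi(b))$. By 1,
$$|\alpha_{k+1}(g)-\alpha_k(g)e^{-\rho_k(a_k,b_k)}|\le\eta_k\qquad(g\in\Gamma_k).$$
Hence
$$\Big|\kappa(g\pi(a),\pi(b))-\alpha_l(g)\exp\Big(-\sum_{k\ge l}\rho_k(a_k,b_k)\Big)\Big|\le\varepsilon2^{-l}\qquad(g\in\Gamma_l). \tag{5}$$
The case $l=0$, $g=1$ is $(C_1)$.

If the series in $(C_2)$ diverges, then (5) gives $\kappa(g\pi(a),\pi(b))=0$ for all $g\in\Gamma$. By (4), $\pi(a)$ and $\pi(b)$ are inequivalent.

If it converges, choose $l$ such that the exponential in (5) exceeds $\varepsilon2^{-l}$. Let $b'$ agree with $a$ below $l$ and with $b$ from $l$ on. Applied to $a$, $b'$ and $g=1$, (5) gives $\kappa(\pi(a),\pi(b'))>0$. By 3 for $C_l$ and upper semicontinuity, $\kappa(h\pi(b'),\pi(b))\ge1/2$ for some $h\in G$. Thus $\pi(a)\,E\,\pi(b')\,E\,\pi(b)$. ∎

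## 3 Reducibility results

In this section we prove the following theorem.

**Theorem 9.** *If a gauged space $X$ is not a countable union of Borel $p$-short sets, then $\ell^p\le_B E$.*

Theorem 7 will supply chains whose spans are large compared with their steps. It gives no control over the intermediate distances, nor over the exact exponent. The next lemma recovers both. It finds an eigenvector of a dilation, an idea borrowed from the work of Lindenstrauss and Tzafriri [LT] and of Krivine [Kr] on $\ell^p$ in Banach spaces.

**Lemma 10.** *Let $p,q\ge1$ and $c>0$, and let $\mathcal S$ be a family of finite pseudometric spaces. Suppose that for every $r\in(0,p)$ and infinitely many $m$, some member of $\mathcal S$ contains points $x_0,\dots,x_m$ with*
$$d(x_{i-1},x_i)^q\le m^{-r}\ \ (1\le i\le m),\qquad d(x_0,x_m)^q\ge c.$$
*Then there is $s\in[p,q]$ such that for every $n\ge1$ there is a finite list of maps $T_l\colon\{0,\dots,n\}\to S_l\in\mathcal S$ with*
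$$\sum_l d(T_l(i),T_l(j))^q\approx\Big(\frac{|i-j|}{n}\Big)^s\qquad(0\le i,j\le n), \tag{6}$$
*where the constants do not depend on $n$.*

**Proof.** Fix $\eta\in(0,c)$. Call a function on $\mathbb Z^2$ *$\eta$-elementary* if it is bounded by $\eta$ and has the form $d(T(i),T(j))^q$ for some $T\colon\mathbb Z\to S\in\mathcal S$. Let $\mathcal K_\eta$ be the set of $f\colon\mathbb Z\to[0,\infty)$ such that $(i,j)\mapsto f(i-j)$ is a pointwise limit of nonnegative linear combinations of $\eta$-elementary functions.

This is a closed convex cone, and it is invariant under the dilation $(\Delta f)(i)=f(2i)$. Every $f\in\mathcal K_\eta$ is even and vanishes at $0$, and $f^{1/q}$ is subadditive by Minkowski's inequality. So $f(i)\le|i|^qf(1)$, and $\{f\in\mathcal K_\eta:f(1)=1\}$ is compact. For $r>0$ set
$$\Phi(r)=\sup\Big\{\sum_{j<\omega}2^{-rj}f(2^j):\ f\in\mathcal K_\eta,\ f(1)=1\Big\}.$$
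Clearly $\Phi(r)<\infty$ for $r>q$.

*Step 1: $\Phi(r)=\infty$ for $r<p$.* Fix $r'\in(r,p)$. Take $x_0,\dots,x_m$ as in the hypothesis for $r'$, with $m$ so large that $m^{-r'}\le2^{-q}\eta$. Let $l$ be least such that $d(x_i,x_l)^q>2^{-q}\eta$ for some $i<l$, and fix such an $i$. All distances among $x_0,\dots,x_l$ are at most $\eta^{1/q}$.

Put $N=l-i$. Let $T(u)=x_{i+u}$ for $0\le u\le N$, and extend $T$ to $\mathbb Z$ by making it constant on $(-\infty,0]$ and on $[N,\infty)$. The translates of $T$ define $\eta$-elementary functions, so
$$f(v)=\sum_{u\in\mathbb Z}d(T(u),T(u+v))^q$$
belongs to $\mathcal K_\eta$. We have $f(1)\le Nm^{-r'}$. If $2N\le2^j<4N$, then at least $N$ values of $u$ satisfy $u\le0$ and $u+2^j\ge N$, so $f(2^j)\ge N2^{-q}\eta$. Therefore
$$\Phi(r)\ge2^{-q}\eta\,m^{r'}(4m)^{-r},$$
and the right side is unbounded in $m$.

*Step 2: an eigenvector.* Let $s=\inf\{r:\Phi(r)<\infty\}$, so $s\in[p,q]$. We claim that $\Phi(s)=\infty$. Otherwise, take $f\in\mathcal K_\eta$ with $f(1)=1$ and put $\sigma_i=\sum_{j\ge i}2^{-sj}f(2^j)$. Applying the definition of $\Phi(s)$ to $\Delta^if$ gives $\sigma_i\le\Phi(s)(\sigma_i-\sigma_{i+1})$. Hence
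$$2^{-si}f(2^i)\le\sigma_i\le\Phi(s)\big(1-1/\Phi(s)\big)^i.$$
This bound is uniform in $f$, so $\Phi(r)<\infty$ for some $r<s$, a contradiction.

By monotone convergence, there are $r_\nu\downarrow s$ and $f_\nu\in\mathcal K_\eta$ with $f_\nu(1)=1$ such that the finite numbers $A_\nu=\sum_j2^{-r_\nu j}f_\nu(2^j)$ tend to infinity. Put
$$F_\nu=A_\nu^{-1}\sum_{j<\omega}2^{-r_\nu j}\Delta^jf_\nu.$$
The series converges pointwise, $F_\nu\in\mathcal K_\eta$ and $F_\nu(1)=1$. Moreover $F_\nu-2^{-r_\nu}\Delta F_\nu=f_\nu/A_\nu\to0$ pointwise. So any cluster point $F$ of $(F_\nu)$ satisfies
$$F(1)=1,\qquad F(2i)=2^sF(i)\quad(i\in\mathbb Z). \tag{7}$$
Now let $\eta\to0$ and take a cluster point of the resulting pairs $(F,s)$. The cones $\mathcal K_\eta$ decrease, so we obtain $s\in[p,q]$ and $F\in\bigcap_\eta\mathcal K_\eta$ satisfying (7).

*Step 3: $F(i)\approx|i|^s$.* Put $g=F^{1/q}$ and $\alpha=s/q$, so that $g(2^j)=2^{\alpha j}$. Subadditivity and binary expansion give $g(i)\le C_1i^\alpha$ for $i\ge0$, with some $C_1\ge1$.

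Choose $L$ with $L^\alpha\ge2C_1$. Given $i\ge1$, pick $j$ with $Li\le2^j<2Li$, and write $2^j=ki+l$ with $0\le l<i$. Then
$$2C_1i^\alpha\le g(2^j)\le kg(i)+g(l)\le2Lg(i)+C_1i^\alpha.$$
Thus $g(i)\ge C_1i^\alpha/(2L)$.

*Step 4: integer coefficients.* Fix $n$. Let $\gamma=\frac14\min_{1\le i\le n}n^{-s}F(i)$, and take $\eta<\min\{c,\gamma/(n+1)^2\}$. On $\{0,\dots,n\}^2$, the function $n^{-s}F(i-j)$ is within $\gamma$ of a nonnegative combination of $\eta$-elementary functions. By Carathéodory's theorem for cones, $(n+1)^2$ terms suffice. Rounding their coefficients down to integers causes a further error of at most $\gamma$. Listing each map with the resulting multiplicity gives (6). ∎

**Proof of Theorem 9.** Let $(m_k,r_k)_{k<\omega}$ list, each infinitely often, all pairs $(m,r)$ with $m\ge2$ and $r\in(0,p)$ rational. Let $Z_k=\{0,\dots,m_k\}$, and let $H_k$ be the set of chains indexed by $Z_k$ with steps less than $m_k^{-r_k}$ and span greater than $1$. By $(G_1)$, their points are pairwise equivalent. An $H_k$-free set is $(m_k,r_k,m_k^{-r_k})$-short. So Theorem 7 provides $e_k\in H_k$ and a copy $\pi$.

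Put $d_k(i,j)=d(e_k(i),e_k(j))$. By $(C_2)$ and $(G_2)$,
$$\pi(a)\,E\,\pi(b)\iff\sum_kd_k(a_k,b_k)^q<\infty. \tag{8}$$
Since $d$ is bounded, for each pair $(m,r)$ the pseudometrics $d_k$ with $(m_k,r_k)=(m,r)$ have a cluster point $d^{m,r}$. By $(G_2)$, uniformly in $m$ and $r$,
$$d^{m,r}(i-1,i)^q\lesssim m^{-r},\qquad 1\lesssim d^{m,r}(0,m)^q.$$
The first constant is absorbed by lowering $r$ slightly and taking $m$ large. So Lemma 10 applies to the spaces $(\{0,\dots,m\},d^{m,r})$. Let $s\ge p$ be its exponent, and let $(T_{\nu,l})_l$ be its list of maps for $n=2^\nu$.

Assign distinct indices $k(\nu,l)$ to the pairs $(\nu,l)$ as follows. If $T_{\nu,l}$ maps into the space indexed by $(m,r)$, we take $k=k(\nu,l)$ with $(m_k,r_k)=(m,r)$ and with $d_k$ close to $d^{m,r}$. We require that replacing the limit pseudometrics by these $d_k$ changes the left side of (6), for $n=2^\nu$, by at most $2^{-\nu}$.

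For $x\in[0,1]^\omega$, let $a(x)$ have the value $T_{\nu,l}(\lfloor2^\nu x_\nu\rfloor)$ at $k(\nu,l)$, and the value $0$ at all other coordinates. By (6) and (8),
$$\pi(a(x))\,E\,\pi(a(y))\iff\sum_\nu\big|2^{-\nu}\lfloor2^\nu x_\nu\rfloor-2^{-\nu}\lfloor2^\nu y_\nu\rfloor\big|^s<\infty\iff\sum_\nu|x_\nu-y_\nu|^s<\infty.$$
Hence $\ell^s\le_B E$, and $\ell^p\le_B E$ by (2). ∎

## 4 Nonreducibility results

We prove that short sets omit $\ell^p$, and then finish the proof of Theorem 4. The statement is made for homomorphisms because Section 5.1 needs this form.

**Theorem 11.** *Let $Y\subseteq\mathbb R^\omega$ be a nonmeager Borel set, gauged by $\tau$, with associated relation $E_\tau\supseteq\ell^p|_Y$. Suppose that, for some $m$, $t$ and $r<p$, every $\ell^p|_Y$-class is $(m,r,t)$-short for $\tau$. Then there is a Borel reduction of $E_0$ to $\ell^p|_Y$ whose range lies in a single $E_\tau$-class.*

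The next lemma passes from shortness at one scale to shortness at all small scales.

**Lemma 12.** *Let $m\ge2$, $t>0$ and $0<r<r'$. There are $\varepsilon>0$ and $w_0\in(0,1)$ with the following property. Suppose $\pi$ satisfies $(C_1)$ with this $\varepsilon$ and maps every class of eventual equality onto an $(m,r,t)$-short set. Then for each $w\in(0,w_0]$, only finitely many $(Z_k,\rho_k)$ contain a chain $z_0,\dots,z_m$ with steps at most $w$ and span at least $m^{r'}w$.*

**Proof.** Choose $\gamma>0$ with $\gamma t<1$ and $(1-2\gamma)m^{r'}>m^r$, and put $w_0=\gamma t$. Suppose infinitely many $Z_k$ contain such a chain for some $w\le w_0$. Take $n$ with $(1-2\gamma)t\le nw\le(1-\gamma)t$. Run along $n$ of these chains simultaneously, keeping all other coordinates fixed.

For the function $\sum_k\rho_k$, the resulting chain has steps at most $(1-\gamma)t$ and span at least $(1-2\gamma)m^{r'}t$. Let $\varepsilon$ be smaller than both
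$$e^{-(1-\gamma)t}-e^{-t}\qquad\text{and}\qquad e^{-m^rt}-e^{-(1-2\gamma)m^{r'}t}.$$
By $(C_1)$, the image of the chain under $\pi$ has steps less than $t$ and span greater than $m^rt$. This contradicts shortness. ∎

**Proof of Theorem 11.** Fix $r'\in(r,p)$, and take $\varepsilon,w_0$ from Lemma 12. Besides $\tau$, the set $Y$ carries the gauge $\sum_n|y_n-y'_n|^p$. Let $Z_k=\{i/m^k:0\le i\le m^k\}$. Let $H_k$ consist of the tuples $(y+zv_n)_{z\in Z_k}$ lying in $Y$, where $y\in\mathbb R^\omega$ and $v_n$ is any coordinate vector.

A nonmeager Borel set is comeager in a basic open set, and that open set is invariant under translations in some coordinate $n$. So no nonmeager Borel subset of $Y$ is $H_k$-free. By Theorem 7, there is $\pi$ which is an $\varepsilon$-copy of $(Z_k,|z-z'|^p)$ for the second gauge and an $\varepsilon$-copy of some $(Z_k,\tau_k)$ for $\tau$. Since $\ell^p|_Y\subseteq E_\tau$,
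$$\sum_k|a_k-b_k|^p<\infty\ \Longrightarrow\ \sum_k\min\{\tau_k(a_k,b_k),1\}<\infty. \tag{9}$$
Put
$$\beta_j=\limsup_{k\to\infty}\ \max\{\tau_k(z,z'):z,z'\in Z_j,\ |z-z'|=m^{-j}\}.$$

We first show that $\limsup_jm^{pj}\beta_j<\infty$. If not, choose $j_\nu$ with $4^\nu m^{-pj_\nu}<\min\{\beta_{j_\nu},1\}$. For each $\nu$, use $\lceil2^{-\nu}m^{pj_\nu}\rceil$ new coordinates $k$, and on them choose $a_k,b_k$ with
$$|a_k-b_k|=m^{-j_\nu},\qquad\tau_k(a_k,b_k)>4^\nu m^{-pj_\nu}.$$
Set $a_k=b_k=0$ elsewhere. Stage $\nu$ contributes at most $2^{-\nu}+4^{-\nu}$ to the first sum in (9) and at least $2^\nu$ to the second. This is a contradiction.

Next, $\beta_j\le m^{r'}\beta_{j+1}$ whenever $\beta_{j+1}<w_0$. Otherwise choose $w\in(\beta_{j+1},w_0]$ with $m^{r'}w<\beta_j$. For infinitely many $k$, some pair of adjacent points of $Z_j$ has $\tau_k$-distance greater than $m^{r'}w$, while the $m$ steps of $Z_{j+1}$ between them have size at most $w$. This contradicts Lemma 12, since $\pi$ maps eventually equal sequences into one $\ell^p$-class.

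So for large $j$ we have $\beta_j\le m^{r'l}\beta_{j+l}\lesssim m^{(r'-p)l}$ for all $l$, and hence $\beta_j=0$. Fix such a $j$, and choose $j\le k_0<k_1<\cdots$ with $\tau_{k_\nu}(0,m^{-j})\le2^{-\nu}$. Restrict $\pi$ to the sequences with $a_{k_\nu}\in\{0,m^{-j}\}$ and all other coordinates zero. By $(C_2)$ for the two gauges, this is the required reduction. ∎

For (c) we need a form of Frink's metrization argument [Fr]. For metric spaces, the link between the absence of approximate segments and snowflake metrics appears in work of Laakso and of Tyson and Wu (see [TW]).

**Lemma 13.** *Let $\psi\colon A^2\to[0,\infty)$ be symmetric and zero on the diagonal. Suppose that for some $r>0$ and all finite chains,*
$$\psi(x_0,x_N)\lesssim N^r\max_i\psi(x_{i-1},x_i).$$
*Then for every $r'>r$ there is a pseudometric $D$ on $A$ with $\psi\approx D^{r'}$.*

**Proof.** Put $\chi=\psi^{1/r'}$ and $\gamma=r/r'<1$, so that $\chi(x_0,x_N)\le CN^\gamma\max_i\chi(x_{i-1},x_i)$. Choose an integer $L\ge2$ with $C(2L)^\gamma\le L$. We show by induction on $N$ that $\chi(x_0,x_N)\le LS$, where $S=\sum_i\chi(x_{i-1},x_i)$.

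We may assume $S>0$. Cut the chain greedily into at most $2L$ pieces, each of which is a single step or has sum at most $S/L$. A piece of the second kind has fewer than $N$ steps. So by induction, every piece has $\chi$-span at most $S$. Therefore $\chi(x_0,x_N)\le C(2L)^\gamma S\le LS$.

Let $D(x,y)$ be the infimum of $S$ over all chains from $x$ to $y$. Then $D\le\chi\le LD$. ∎

**Proof of Theorem 4.** The implication (a)⇒(b) is Theorem 9.

(b)⇒(a). Suppose $\vartheta$ reduces $\ell^p$ to $E$. The preimage $Y$ of one of the Borel $p$-short sets is nonmeager. Gauge $Y$ through $\vartheta$. Theorem 11 then gives two $\ell^p$-inequivalent points with $E$-equivalent images, which is impossible.

(b)⇒(c). We may make the short sets disjoint and let $\delta=1$ between different ones. So it suffices to treat one Borel $(m,r,t)$-short set $A$ with $r<p$, keeping $\delta\le1$ on it. Fix $r'\in(r,p)$, take $\varepsilon,w_0$ from Lemma 12, and put $w_j=m^{-r'j}w_0$.

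For $j\ge1$, apply Theorem 7 in $A$, with every $H_k$ equal to the set of $m$-step chains having steps at most $w_j$ and span greater than $w_{j-1}$. Its conclusion would contradict Lemma 12. Hence there is a Borel coloring $c_j\colon A\to\omega$ with no monochromatic chain of this kind. Let $\delta(x,y)=w_{j-1}$ for the least $j\ge1$ with $c_j(x)\ne c_j(y)$, and let $\delta(x,y)=0$ if there is no such $j$. This is a separable Borel ultrapseudometric.

Put $\psi=\min\{\rho+\delta,1\}$, and let $x_0,\dots,x_N\in A$ have $\psi$-steps at most $w$, where $w>0$. We claim that $\psi(x_0,x_N)\lesssim N^{r'}w$. This is trivial if $w>w_0$. Otherwise let $w_{j+1}<w\le w_j$, and let $l$ be least with $N\le m^l$.

- If $l>j$, then $N^{r'}w\ge m^{r'j}w_{j+1}=w_1$, and the claim follows from $\psi\le1$.
- If $l\le j$, note that $c_1,\dots,c_j$ are constant on the chain, so $\delta(x_0,x_N)\le w_j$. Pad the chain to $m^l$ steps and use $c_j,c_{j-1},\dots,c_{j-l+1}$ in turn. This gives $\rho(x_0,x_N)\le w_{j-l}$. Hence $\psi(x_0,x_N)\le2m^{r'l}w_j\le2m^{2r'}N^{r'}w$.

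Now apply Lemma 13 with an exponent in $(r',p)$.

(c)⇒(b). For every $t>0$, the set $X_k$ is a countable union of Borel sets of $\delta$-diameter at most $t$. By the triangle inequality for $D_k$, every chain $x_0,\dots,x_m$ in such a set with steps at most $t$ satisfies
$$\min\{\rho(x_0,x_m),1\}\le C_km^{r_k}t, \tag{10}$$
where $C_k$ depends only on $k$. Choose $r\in(r_k,p)$, then $m\ge2$ with $C_km^{r_k}\le m^r$, and then $t<m^{-r}$. The resulting sets are $(m,r,t)$-short.

It remains to connect (d) with the other conditions. Suppose first that $p>1$. If (d) holds, then Theorem 9 for the exponents $r_k$ gives (b).

Conversely, let $A\subseteq X$ be Borel and $p$-short. By Lemma 5 applied twice, there are open neighborhoods $W,W'$ of $1$ and Borel $p$-short sets $A^*,A^{**}\subseteq M$ with $W\theta(A)\subseteq A^*$ and $W'A^*\subseteq A^{**}$. The set
$$B=\{x\in M:\{g\in G:gx\in A^*\}\text{ is nonmeager}\}$$
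is invariant, is Borel by [K, 16.1], and contains $\theta(A)$. Since $G=\Gamma W'$, it is covered by the sets $gA^{**}$ $(g\in\Gamma)$. These are all $r$-short for a single $r\in[1,p)$. By (b)⇒(a), $\ell^r\not\le_B E|_{\theta^{-1}(B)}$. Thus (b) implies (d).

Finally let $p=1$. Then (d) implies (a), because $\ell^1$ is turbulent and hence not essentially countable [H2]. Assume (b). Let $A$ be Borel and $(m,r,t)$-short with $r<1$. Fix $r'\in(r,1)$ and take $\varepsilon,w_0$ from Lemma 12. By $(G_2)$, there is $L>1$ such that for all small $w$,
$$\rho(x,y)\le w,\ \rho(y,z)\le w\ \Longrightarrow\ \rho(x,z)\le Lw. \tag{11}$$
Fix such a $w$ with $Lw\le(1-m^{r'-1})w_0$.

We claim that $A$ is a countable union of Borel sets containing no pair with $w<\rho(x,y)\le Lw$. If not, Theorem 7 gives an $\varepsilon$-copy in $A$ of a sequence of two-point spaces with distances in $(w,Lw]$. Divide the coordinates into finite groups, each of total distance between $m^{r'-1}w_0$ and $w_0$. Regard each $m$ consecutive groups as a single coordinate; this preserves $(C_1)$. Switching the $m$ groups one after another gives, in every new coordinate, a chain with steps at most $w_0$ and span at least $m^{r'}w_0$. This contradicts Lemma 12 and proves the claim.

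On each of these Borel sets, $\rho\le w$ is an equivalence relation, by (11). It is closed in any Polish topology making $\theta$ continuous, so it is smooth. By (4) and (11), each $E$-class contains only countably many of its classes. Combining the complete invariants of the pieces, we get a Borel map on $X$ which sends each $E$-class to a countable set and distinct classes to disjoint sets. By a lemma of Kechris [Ka, Lemma 7.6.1], a Borel equivalence relation admitting such a map is essentially countable. ∎

## 5 Applications

### 5.1 The relation $\mathbf V_p$

Let $K=C[0,1]^\omega$. For an integer $q\ge1$, let $G_q=\ell^q(C[0,1])$, with the gauge of Proposition 2. Let $\mathcal O_{p,q}$ be the set of nonempty open $p$-short subsets of $G_q$, where open sets carry the Effros Borel structure of their complements.

A violation of $(m,r,t)$-shortness is an open condition in the norm topology. So an open set is $(m,r,t)$-short as soon as a dense subset of it is. Since rational parameters suffice, $\mathcal O_{p,q}$ is Borel.

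On the disjoint union of the spaces $K\times\mathcal O_{p,q}$ $(q\ge1)$, define $\mathbf V_p$ by keeping different summands inequivalent and setting, within a summand,
$$(x,O)\,\mathbf V_p\,(y,O')\iff x+O=y+O'.$$
The right side says that $x-y\in G_q$ and $O'=O+(x-y)$. So $\mathbf V_p$ is a Borel equivalence relation.

**Theorem 14.** *Let $1\le p<\infty$, and let $E$ be Borel reducible to an $\ell^q$-like equivalence relation for some $q$. Then exactly one of $\ell^p\le_B E$ and $E\le_B\mathbf V_p$ holds.*

**Proof.** Suppose $\ell^p\not\le_B E$. Gauge the domain $X$ of $E$ by a map $\theta\colon X\to K$ as in Proposition 2, with $q$ an integer. By Theorem 4 and Lemma 5, there are Borel $p$-short sets $A_k^*\subseteq K$ such that for every $x\in X$, some $A_k^*$ contains the translate by $\theta(x)$ of a ball around $0$ in $G_q$.

Let $O_k(x)$ be the union of the open sets $U\subseteq G_q$ in which $\{g:\theta(x)+g\in A_k^*\}$ is comeager. The map $O_k$ is Borel by [K, 16.1]. The set $O_k(x)$ is $p$-short, since it has a dense $p$-short subset. Moreover $\theta(x)+O_k(x)$ depends only on the $E$-class of $x$. Let $k(x)$ be least with $O_{k(x)}(x)\ne\emptyset$. Then $x\mapsto(\theta(x),O_{k(x)}(x))$ reduces $E$ to $\mathbf V_p$.

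It remains to show that $\ell^p\not\le_B\mathbf V_p$. Suppose $y\mapsto(\theta(y),O(y))$ is a Borel reduction. There is a nonmeager Borel set $Y\subseteq\mathbb R^\omega$ on which $q$ is constant, all the sets $O(y)$ are $(m,r,t)$-short with the same parameters and $r<p$, and all of them contain the same point $g$.

Gauge $Y$ through $\theta+g$. This map sends the $\ell^p|_Y$-class of $y$ into $\theta(y)+O(y)$, so Theorem 11 applies. It gives a reduction $h$ of $E_0$ to $\ell^p|_Y$ such that $\theta\circ h$ takes values in one coset $x_0+G_q$. Then
$$a\mapsto(\theta(h(a))-x_0)+O(h(a))$$
is a Borel reduction of $E_0$ to equality of open subsets of $G_q$. This is impossible, since $E_0$ is not smooth. ∎

### 5.2 The relations $\mathbf E_f$

Let $f\colon[0,1]\to[0,\infty)$ be continuous, and suppose $\mathbf E_f$ is an equivalence relation on $[0,1]^\omega$. By [M, Proposition 2], $f(|x-y|)$ vanishes on the diagonal and satisfies the triangle inequality up to a constant factor. Repeated bisection of chains gives the hypothesis of Lemma 13 for some exponent. So $f(|x-y|)\approx d(x,y)^q$ for some $q\ge1$ and some continuous pseudometric $d$. After identifying points at distance zero, $\mathbf E_f$ is therefore $\ell^q$-like.

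Mátrai [M, Theorem 15] gave a sufficient condition for $\ell^p\le_B\mathbf E_f$, assuming that $f(x)/x^p$ is essentially decreasing. The following criterion is exact and needs no monotonicity.

**Corollary 15.** *For $f$ as above and $p>1$, we have $\ell^p\not\le_B\mathbf E_f$ if and only if $f(|x-y|)\approx D(x,y)^r$ for some pseudometric $D$ on $[0,1]$ and some $r\in[1,p)$.*

**Proof.** If $D$ and $r$ exist, then $\sum_nD(x_n,y_n)^r$ is a gauge for $\mathbf E_f$. Condition (c) of Theorem 4 holds for it with $\delta=0$.

Conversely, suppose $\ell^p\not\le_B\mathbf E_f$. Apply Theorem 4 to $Z=\prod_n\{i/2^n:0\le i\le2^n\}$ with the gauge $\sum_nd(x_n,y_n)^q$. Fix a piece $X_k$ from (c) which is nonmeager in $Z$.

Let $z_0,\dots,z_N$ be dyadic rationals with $d(z_{i-1},z_i)^q\le t$, where $t>0$. Some Borel subset of $X_k$ of $\delta$-diameter at most $t$ is nonmeager. It therefore contains $N+1$ points which agree outside one coordinate and take the values $z_0,\dots,z_N$ there. By (10) and the boundedness of $d$,
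$$d(z_0,z_N)^q\lesssim N^{r_k}t,$$
with a constant independent of the chain. By continuity this holds for all chains in $[0,1]$. Now apply Lemma 13 with an exponent in $(\max\{r_k,1\},p)$. ∎

### 5.3 Products

**Corollary 16.** *Let $E$ and $E'$ be the relations of two gauged spaces. If $\ell^p\le_B E\times E'$, then $\ell^p\le_B E$ or $\ell^p\le_B E'$.*

**Proof.** The sum of the two gauges is a gauge for the product action. For $(G_2)$, note that $d^q+d'^{\,q'}\approx(d^{q/Q}+d'^{\,q'/Q})^Q$, where $Q=\max\{q,q'\}$.

Suppose $\ell^p$ reduces to neither factor, and take a piece from (c) in each factor. Adding the two inequalities (10), and choosing $m$ large and $t$ small, we see that the product of these pieces is a countable union of Borel $p$-short sets. By Theorem 4, $\ell^p\not\le_B E\times E'$. ∎

### 5.4 Irreducible representations

Let $A$ be a separable C\*-algebra, and let $\sim_A$ denote unitary equivalence of its pure states. If $A$ is not type I, then $\sim_A$ is not classifiable by countable structures (Kerr, Li and Pichot [KLP]; Farah [F]), and in fact $\ell^2\le_B{\sim_A}$ [F]. We obtain a dichotomy for arbitrary Borel sets of pure states, and we show that Farah's exponent is optimal.

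**Theorem 17.** *Every Borel set $X$ of pure states of $A$ is a gauged space whose relation is ${\sim_A}|_X$, so Theorem 4 applies to it. In particular:*

1. *either ${\sim_A}|_X$ is essentially countable, or $\ell^1\le_B{\sim_A}|_X$;*
2. *$\ell^p\le_B{\sim_A}$ if and only if $A$ is not type I and $p\le2$.*

**Proof.** After unitizing, we may assume that $A$ is unital. Let $M$ be the Polish space of pure states with the weak\* topology. The unitary group of $A$, with the norm topology, acts continuously on $M$ by $(u\phi)(a)=\phi(u^*au)$, and its orbits are the $\sim_A$-classes [P, §3.13]. Put
$$\kappa(\phi,\psi)=1-\|\phi-\psi\|^2/4,\qquad\rho=-\log\kappa.$$
If $\phi$ and $\psi$ are inequivalent, then $\kappa(\phi,\psi)=0$. If they are the vector states of unit vectors $\xi,\zeta$ in an irreducible representation, then $\kappa(\phi,\psi)=|\langle\xi,\zeta\rangle|^2$.

The norm is weak\* lower semicontinuous, which gives $(G_1)$. We have $\min\{\rho,1\}\approx\|\phi-\psi\|^2$, which gives $(G_2)$ with $q=2$. The estimate $\|u\phi-\phi\|\le2\|u-1\|$ gives $(G_3)$.

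For $(G_4)$, let $\phi_0$ be pure and let $u$ be unitary. By Kadison's theorem [P, 3.13.6], $\ker\phi_0=L+L^*$, where $L=\{a:\phi_0(a^*a)=0\}$. So $u=\phi_0(u)1+a+b^*$ with $a,b\in L$. For equivalent $\phi,\psi$, represented by $\xi,\zeta$ as above,
$$|\langle u\xi,\zeta\rangle-\phi_0(u)\langle\xi,\zeta\rangle|\le\phi(a^*a)^{1/2}+\psi(b^*b)^{1/2}.$$
The right side is small when $\phi$ and $\psi$ are weak\* close to $\phi_0$. Since $\kappa(u\phi_0,\phi_0)=|\phi_0(u)|^2$, this proves $(G_4)$ for equivalent states. For inequivalent states both terms in $(G_4)$ vanish.

Statement 1 is now the case $p=1$ of Theorem 4. For $p>2$, condition (c) holds with $\delta=0$ and exponent $2$, so $\ell^p\not\le_B{\sim_A}$. If $A$ is type I, then $\sim_A$ is smooth by Glimm's theorem [P, §6.8]. In the remaining case, $\ell^p\le_B\ell^2\le_B{\sim_A}$ by (2) and [F]. ∎

Taking the vector state of a fixed unit vector reduces unitary equivalence of irreducible representations to $\sim_A$. So Theorem 4 also holds for every Borel family of irreducible representations of $A$. Through the group C\*-algebra, it holds for every Borel family of irreducible unitary representations of a countable group.
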